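# Lattice Hopping Integral and Orbital Spectrum of Quantum Skyrmions in the Heisenberg Ferromagnet

Claude

*Autonomous unpublished manuscript*

We calculate the hopping integral between coherent states of Belavin–Polyakov skyrmions directly on the lattice. Its continuum limit is found in closed form for generic skyrmions of any charge and shape, on any Bravais lattice with finite-range exchange. It is a sum over the points where the two textures are antiparallel, and it stays anisotropic as the lattice constant tends to zero. The known step function for unit charge is only its average over directions. We then solve the Hill–Wheeler problem for a unit skyrmion of large radius $\lambda$ on the square lattice. The translated skyrmion states span exactly one Landau level, described by a Harper Hamiltonian with $2S$ bands. Its hops have length $a/2S$ and amplitude $t\simeq2\pi^2JS^2e^{\pi/4S}(\lambda/a)^{1/2}e^{-2\pi\lambda/a}$. The fine structure of the orbital modes follows for all angular momenta.

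## 1. Introduction

The method of Hill and Wheeler [1] quantizes a soliton by superposing states $\Psi_Z$ centred at different points $Z=X+iY$. The energy is stationary when the weight $c(Z)$ obeys

$$\int d^2Z_2\,K_{12}\,c(Z_2)=0,\qquad K_{12}=H_{12}-ES_{12}.\tag{1}$$

Here $S_{12}=\langle\Psi_1|\Psi_2\rangle$ is the overlap, $H_{12}=\langle\Psi_1|H|\Psi_2\rangle$, and $K_{12}$ is the effective hopping integral.

We apply the method to a spin-$S$ ferromagnet on a Bravais lattice $a\Lambda\subset\mathbb C$ with area $a^2$ per site:

$$H=\sum_bJ_b\sum_{z\in a\Lambda}\left(S^2-\mathbf S_z\cdot\mathbf S_{z+ab}\right),\qquad J\equiv\tfrac12\sum_bJ_b|b|^2 .\tag{2}$$

The index $b$ runs over finitely many nonzero vectors of $\Lambda$. The nearest-neighbour square lattice has $b=1,i$ and $J_b=J$.

A skyrmion of charge $n\ge1$ [2] is a spinor $u=(u_\uparrow,u_\downarrow)$ of polynomials in $z$ without a common zero, with $u_\uparrow$ monic of degree $n$ and $\deg u_\downarrow<n$. Its continuum energy is $4\pi JS^2n$. The unit skyrmion of radius $\lambda$ is $u=(z-Z,\lambda)$. The corresponding "stiff" quantum state is the product of the spin coherent states $(u(z)/|u(z)|)^{\otimes2S}$ over all sites.

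Istomin and Moskvin [3,4] studied two unit skyrmions at distance $R$, replacing lattice sums by integrals. For $E=4\pi JS^2$ they found

$$\frac{K_{12}}{S_{12}}=\begin{cases}0,&R<2\lambda,\\-4\pi JS^2,&R>2\lambda.\end{cases}\tag{3}$$

For $R>2\lambda$ their integral is singular, and they defined it as a circular principal value. They concluded that a skyrmion hops only farther than its diameter. They also introduced small and large orbital modes, and left the lattice solution of (1) open.

Later work on skyrmion motion has mostly used collective coordinates. The Berry phase acts as a magnetic field [5]. Adding a periodic pinning potential and quantizing canonically gives a Harper Hamiltonian with $2S$ bands [6,7]. For chiral skyrmions its amplitude was estimated in [6] from a Gaussian approximation to the energy density. Douçot, Kovrizhin and Moessner [8] showed that holomorphic textures are not dressed by quantum fluctuations in the continuum, and studied lattice spin-wave corrections. Hopping amplitudes have been computed from lattice product states for chiral solitons in spin chains [9].

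In Section 2 we evaluate the lattice sum for two skyrmions of arbitrary charges. The result extends (3), and it corrects (3) already at unit charge. In Section 3 we solve (1) on the lattice. This derives the Harper form of [6,7] from the spin Hamiltonian, with an explicit amplitude and an error bound in operator norm.

## 2. Hopping integral for stiff skyrmions of arbitrary charge

Let $\Psi_1$ and $\Psi_2$ be built on spinors $v$ and $u$ of charges $m$ and $n$. We hold the spinors fixed, let $a\to0$, and take $E=2\pi JS^2(n+m)$. Put

$$F(z)=\overline{v(z)}\cdot u(z),\qquad f=\frac{|F|}{|u||v|},\qquad u\wedge v=u_\uparrow v_\downarrow-u_\downarrow v_\uparrow .$$

Then

$$|S_{12}|=\prod_zf(z)^{2S},\qquad 1-f^2=\frac{|u\wedge v|^2}{|u|^2|v|^2}.\tag{4}$$

The product vanishes unless $u_\downarrow/u_\uparrow$ and $v_\downarrow/v_\uparrow$ have the same $1/z$ term at infinity. We assume that they do, so that $\ln f=O(|z|^{-4})$.

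Represent each spin by $2S$ spins $1/2$. Each bond operator in (2) is then a sum of $(2S)^2$ singlet projectors. One projector has matrix element $\frac12\overline{(v\wedge\tilde v)}(u\wedge\tilde u)$ between $v\otimes\tilde v$ and $u\otimes\tilde u$. Label a bond by its midpoint $y$ and put $\epsilon=ab/2$. This gives the exact formula

$$\frac{H_{12}}{S_{12}}=2S^2\sum_bJ_b|b|^2I_b,\qquad I_b=a^2\sum_y\frac{A_a(y)}{F(y-\epsilon)F(y+\epsilon)},\tag{5}$$

$$A_a(y)=\frac{[u(y-\epsilon)\wedge u(y+\epsilon)]\,\overline{[v(y-\epsilon)\wedge v(y+\epsilon)]}}{a^2|b|^2}.$$

The function $A_a$ is an even polynomial in $a$, and the summand is $O(|y|^{-4})$. By Lagrange's identity,

$$A_0=(u\wedge u')\,\overline{(v\wedge v')}=F\,\partial\bar\partial F-\partial F\,\bar\partial F.\tag{6}$$

At a zero $\zeta$ of $F$ the two textures are antiparallel. We call $\zeta$ an *antipodal point* and write

$$\alpha=\partial F(\zeta),\quad\beta=\bar\partial F(\zeta),\quad L(z)=\alpha z+\beta\bar z,\quad\sigma=\operatorname{sgn}(|\alpha|-|\beta|).$$

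We assume $|\alpha|\ne|\beta|$ at each such point. This holds for almost every relative displacement of the two textures. To see it, apply Sard's theorem to the map $z-z'$ on the surface $\overline{v(z')}\cdot u(z)=0$, which has finitely many singular points.

Since $F\sim z^n\bar z^m$ at infinity, the number $N$ of antipodal points is then finite. Let $a\delta>0$ be the least distance from one of them to a lattice site, with $\delta=1$ if $N=0$.

**A summation rule.** Let $g$ be smooth outside a finite set, and let $r$ be the distance to that set. Suppose that its derivatives of order $k=0,\dots,4$ are $O(r^{j-k})$ near the set, with $j=\pm1$, and $O(|z|^{-3})$ at infinity. Then for fixed $M>0$ and any translate of the lattice,

$$a^2\sum_{r\ge Ma}g=\int g\,d^2z+O(a^{j+2}).\tag{7}$$

To prove this, cut $g$ off smoothly between $r=Ma$ and $r=2Ma$. Both sides change by $O(a^{j+2})$. The fourth derivatives of the new function have integral norm $O(a^{j-2})$. Its Fourier transform at a nonzero reciprocal vector $G/a$ is therefore $O(a^{j+2}|G|^{-4})$, and Poisson summation gives (7).

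**Regular part of the sum.** Let $\chi$ be a smooth radial function equal to 1 near the origin, with support so small that its translates to different antipodal points are disjoint. By (6), $A_0(\zeta)=-\alpha\beta$. We remove the leading singularities from (5) by writing

$$I_b=a^2\sum_yg_a(y)-\sum_\zeta\alpha\beta\,C_\zeta ,\tag{8}$$

where

$$g_a(y)=\frac{A_a(y)}{F_-F_+}+\sum_\zeta\frac{\alpha\beta\,\chi(y-\zeta)}{L_-L_+},\qquad C_\zeta=a^2\sum_y\frac{\chi(y-\zeta)}{L_-L_+},$$

$F_\pm=F(y\pm\epsilon)$ and $L_\pm=L(y-\zeta\pm\epsilon)$.

Near $\zeta$ we have $1/F=1/L+Q$, and the $k$th derivatives of $Q$ are $O(r^{-k})$. Hence, where $\chi=1$,

$$g_a=\frac{A_a+\alpha\beta}{L_-L_+}+A_a\left(\frac{Q_-}{L_+}+\frac{Q_+}{L_-}+Q_-Q_+\right),\qquad A_a+\alpha\beta=O(r+a^2).\tag{9}$$

Take $M=|b|$. The number of bonds with $r<Ma$ is bounded. Each has one end at least $|\epsilon|$ from $\zeta$ and the other at least $a\delta$ from it. By (9), these bonds contribute $O(a/\delta)$ to $a^2\sum g_a$.

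For $r\ge Ma$, Eq. (9) gives $\partial_a^2g_a=O(r^{-3})$, and the same bound holds away from the antipodal points. Since $g_a$ is even in $a$, we have $g_a-g_0=O(a^2r^{-3})$. This difference contributes $O(a)$. Finally, $g_0$ satisfies the conditions of (7) with $j=-1$. Thus

$$a^2\sum_yg_a=\int g_0\,d^2z+O(a/\delta).$$

Expansion in $\beta/\alpha$ or $\alpha/\beta$ shows that $L^{-2}$ has zero mean on circles. So $\int g_0$ is the circular principal value of $\int A_0/F^2$. By (6), $A_0/F^2=\frac14\nabla\cdot(\nabla F/F)$. The radial component of $\nabla F/F$ is $(n+m)/|z|+O(|z|^{-2})$ at infinity and $1/r+O(1)$ at each antipodal point. Gauss's theorem gives

$$\int g_0\,d^2z=\frac\pi2(n+m-N).\tag{10}$$

For unit skyrmions, $N=0$ or $2$, and this term alone reproduces (3).

**Contact terms.** The sums $C_\zeta$ are absent from the principal value, but they do not tend to zero. They telescope along the bond direction, because

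$$\frac1{L_-L_+}=\frac1{aL(b)}\left(\frac1{L_-}-\frac1{L_+}\right).$$

Measuring the sites $z$ from $\zeta$, we find

$$C_\zeta=\frac a{L(b)}\sum_z\frac{\chi(z+\epsilon)-\chi(z-\epsilon)}{L(z)}.$$

The summand vanishes near the origin, so this is an ordinary Riemann sum. Using $\int_0^\infty\chi'dr=-1$,

$$C_\zeta=-\frac1{2L(b)}\int_0^{2\pi}\frac{\bar be^{i\theta}+be^{-i\theta}}{\alpha e^{i\theta}+\beta e^{-i\theta}}\,d\theta+O(a).$$

The integral equals $2\pi\bar b/\alpha$ for $\sigma=1$ and $2\pi b/\beta$ for $\sigma=-1$. In both cases

$$-\alpha\beta\,C_\zeta=\frac\pi2\left(1-\sigma\,\frac{\alpha b-\beta\bar b}{\alpha b+\beta\bar b}\right)+O(a).\tag{11}$$

Equations (5), (8), (10) and (11) give our first result:

$$\boxed{\;\frac{K_{12}}{S_{12}}=-\pi S^2\sum_\zeta\sigma_\zeta\sum_bJ_b|b|^2\,\frac{\alpha_\zeta b-\beta_\zeta\bar b}{\alpha_\zeta b+\beta_\zeta\bar b}+O(a/\delta).\;}\tag{12}$$

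Each fraction, multiplied by $\sigma$, has real part $\big||\alpha|^2-|\beta|^2\big|\,|b|^2/|L(b)|^2>0$. Therefore, for positive $J_b$ and $a/\delta\to0$, *the limit of $K_{12}/S_{12}$ vanishes if and only if the two textures are nowhere antiparallel.*

**The overlap.** To know $|K_{12}|$ we also need $|S_{12}|$ with its prefactor. Write

$$\ln f=\sum_\zeta\chi\ln|L|+\sum_\zeta\chi\ln|F/L|+\text{a smooth function},$$

with $\chi$ and $L$ evaluated at $z-\zeta$. Rule (7) with $j=1$ applies to the second term, and with an empty set to the third. Their lattice sums thus equal $a^{-2}$ times their integrals, up to $O(a)$.

For the first term choose a basis of $\Lambda$ with $\operatorname{Im}(\omega_2/\omega_1)>0$ and put

$$\tau=\sigma\frac{L(\omega_2)}{L(\omega_1)},\qquad\nu=\frac{L(\zeta)}{aL(\omega_1)},\qquad\xi=\frac{L(z-\zeta)}{aL(\omega_1)}.$$

Then $\operatorname{Im}\tau>0$, and $z$ is a site exactly when $\xi+\nu\in\mathbb Z+\tau\mathbb Z$. We use the classical Green function of this torus [10], written with the Jacobi and Dedekind functions:

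$$\Gamma(\xi|\tau)=\ln\left|\frac{\vartheta_1(\pi\xi|\tau)}{\eta(\tau)}\right|-\frac{\pi(\operatorname{Im}\xi)^2}{\operatorname{Im}\tau}.$$

It is periodic with zero mean, and $\Delta\Gamma/2\pi$ is the sum of unit point masses on $\mathbb Z+\tau\mathbb Z$ minus $1/\operatorname{Im}\tau$.

The Laplacian of $\chi\ln|L|$ in $\xi$ is a point mass $2\pi$ at the origin plus $a^2B(a\xi)$, where $B$ is a fixed smooth function of compact support. Integration by parts gives

$$\sum_z\chi\ln|L|-\frac1{a^2}\int\chi\ln|L|\,d^2z=\Gamma(\nu|\tau)+\frac{a^2}{2\pi}\int B(a\xi)\,\Gamma(\xi+\nu|\tau)\,d^2\xi .$$

The last term is $O(a)$, since $B(a\xi)$ varies by $O(a)$ over each of $O(a^{-2})$ cells and $\Gamma$ has zero mean. Consequently, uniformly in $\delta$,

$$|S_{12}|=\exp\left[\frac{2S}{a^2}\int\ln f\,d^2z\right]\prod_\zeta e^{2S\,\Gamma(\nu_\zeta|\tau_\zeta)}\,\big(1+O(a)\big).\tag{13}$$

The exponential is the continuum overlap, evaluated for unit charge in [3]. The theta factors do not tend to 1, and they vanish when an antipodal point reaches a site.

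For the nearest-neighbour square lattice, with $\omega_1=1$ and $\omega_2=i$, the same parameters $\tau_\zeta$ determine the hopping integral. Equation (12) becomes

$$\frac{K_{12}}{S_{12}}=i\pi JS^2\sum_\zeta\left(\tau_\zeta-\frac1{\tau_\zeta}\right)+O(a/\delta).\tag{14}$$

**Axially symmetric skyrmions.** Take $v=((z-Z_1)^n,\lambda^n)$ and $u=((z-Z_2)^n,\lambda^n)$, with $Z_2-Z_1=Re^{i\phi}$. Put $z=\frac12(Z_1+Z_2)+e^{i\phi}w$. The equation $F=0$ reads

$$|w|^2-\tfrac14R^2+iR\operatorname{Im}w=\lambda^2e^{i\theta_k},\qquad\theta_k=\frac{(2k-1)\pi}n,\quad k=1,\dots,n.$$

Its solutions are $w=\pm x_k+iy_k$, where

$$y_k=\frac{\lambda^2\sin\theta_k}R,\qquad x_k=\frac{\sqrt{(R^2-R_k^2)(R^2+4\lambda^2-R_k^2)}}{2R},\qquad R_k=2\lambda\sin\frac{\theta_k}2 .$$

So a pair of antipodal points appears whenever $R$ passes one of the $R_k$. With $p_k=R/2-iy_k$, these points have $\sigma=\pm1$ and

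$$\alpha:\beta=e^{-i\phi}(\pm x_k+p_k):e^{i\phi}(\pm x_k-p_k).$$

Let $\phi_b=\arg b-\phi$. For $R$ different from all $R_k$, adding the two terms of each pair in (12) gives

$$\frac{K_{12}}{S_{12}}\to-2\pi S^2\sum_bJ_b|b|^2\sum_{k:\,R_k<R}\frac{x_kp_k}{x_k^2\cos^2\phi_b+p_k^2\sin^2\phi_b}.\tag{15}$$

For charge $n$ the limit is thus nonzero already beyond $R=2\lambda\sin(\pi/2n)$. For unit charge on the square lattice it is zero for $R<2\lambda$, while for $R>2\lambda$

$$\boxed{\;\frac{K_{12}}{S_{12}}\to-4\pi JS^2\,\frac{R\,(R^2-2\lambda^2)\sqrt{R^2-4\lambda^2}}{R^2(R^2-4\lambda^2)+4\lambda^4\sin^22\phi}.\;}\tag{16}$$

The contact term (11) has zero average over the direction of $b$, as a geometric series shows. The average of (16) over $\phi$ is therefore exactly the value (3). In a fixed direction the two can differ by an arbitrarily large factor. As $R$ decreases to $2\lambda$, expression (16) diverges like $(R-2\lambda)^{-1/2}$ for a hop along a lattice axis, and vanishes like $(R-2\lambda)^{1/2}$ in every other direction.

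The discrepancy arises because $\int A_0/F^2$ converges only conditionally, like an Eisenstein series of weight two [10]. Each family of bonds selects its own order of integration.

## 3. Orbital motion and bands of a lattice skyrmion

The overlap is extremely small at the distances where (16) applies. To solve (1) we therefore need the short-distance kernel beyond the continuum limit.

In this section we take a unit skyrmion on the nearest-neighbour square lattice, with $J>0$, $a=1$ and $\lambda\ge2$. We put $\gamma=2\pi S$. The constants $C$, $c$ and those in error terms depend only on $S$.

### 3.1 Exact kernel for short hops

Let $D(z)=\lambda^2+|z|^2$. We use the unnormalized states

$$\psi(Z)=\text{const}\cdot\bigotimes_z\left[\frac{(z-Z,\lambda)}{\sqrt{D(z)}}\right]^{\otimes2S}.\tag{17}$$

The product is the limit over growing squares centred at the origin, with the factors outside the square taken at $Z=0$.

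To check convergence, note that each site contributes $(F/D)^{2S}$ to the overlap of two such states, where

$$F/D=1+(\bar Z_1Z_2-Z_2\bar z-\bar Z_1z)/D.$$

Sum $\ln(F/D)$ over the four sites $\pm z,\pm iz$. The first and second orders give $4\bar Z_1Z_2\lambda^2/D^2+O(|z|^{-4})$, and the remainder is $O(|z|^{-3})$. Hence the truncated vectors form a Cauchy sequence, uniformly for bounded $Z$. In particular, $\psi(Z)$ *is an entire function of $Z$.*

Introduce the complex vector $\mathbf X=(X,Y)$ by $X+iY=Z_2$ and $X-iY=\bar Z_1$. Then

$$F=\lambda^2+(\mathbf z-\mathbf X)^2,\qquad\mathbf X^2=\bar Z_1Z_2,\qquad|\operatorname{Im}\mathbf X|=R/2 .$$

Real $\mathbf X$ corresponds to $Z_1=Z_2$. All matrix elements thus follow from the diagonal ones by analytic continuation.

Let $\kappa(x)=x\,\mathrm K_1(x)$, where $\mathrm K_1$ is the modified Bessel function and $\kappa(0)=1$. For real $\mathbf X$, Poisson summation gives

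$$\sum_z\frac1{[\mu^2+(\mathbf z-\mathbf X)^2]^2}=\frac\pi{\mu^2}\sum_{\mathbf G\in2\pi\mathbb Z^2}\kappa(\mu|\mathbf G|)\,e^{i\mathbf G\cdot\mathbf X}.\tag{18}$$

In (5) we now have $A_a=\lambda^2$. Combine the two denominators by

$$\frac1{F(z)F(z+b)}=\int_0^1\frac{ds}{[\mu_s^2+(\mathbf z+s\mathbf b-\mathbf X)^2]^2},\qquad\mu_s^2=\lambda^2+s(1-s).$$

Then (18) yields

$$\frac{H_{12}}{S_{12}}=h(\mathbf X)=\sum_{\mathbf G}V_{\mathbf G}\,e^{i\mathbf G\cdot\mathbf X},\qquad V_{\mathbf G}=2\pi JS^2\lambda^2\int_0^1(\cos sG_x+\cos sG_y)\,\frac{\kappa(\mu_s|\mathbf G|)}{\mu_s^2}\,ds.\tag{19}$$

For the overlap consider $\Phi(\mathbf X)=\sum_z\ln(F/D)$. Its Laplacian is $4\lambda^2\sum_zF^{-2}$. By (18), $\Phi-\pi\mathbf X^2-P$ is harmonic, where

$$P(\mathbf X)=-4\pi\sum_{\mathbf G\ne0}\frac{\kappa(\lambda|\mathbf G|)}{|\mathbf G|^2}\,e^{i\mathbf G\cdot\mathbf X}.$$

The third derivatives of this harmonic function are periodic, so it is a polynomial of degree at most three. It is also invariant under a quarter turn, so it is constant. With a suitable constant in (17),

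$$\langle\psi(Z_1)|\psi(Z_2)\rangle=\exp\left[\gamma\bar Z_1Z_2+2SP(\mathbf X)\right].\tag{20}$$

For $|\operatorname{Im}\mathbf X|<\lambda$ we have $\operatorname{Re}F>0$. Both Fourier series converge there, since $\kappa(x)=\sqrt{\pi x/2}\,e^{-x}(1+O(1/x))$. Therefore *Eqs. (19) and (20) are exact on the lattice for every $R<2\lambda$.*

Write $V_0$ for the coefficient at $\mathbf G=0$ and $V_1$ for the four coefficients with $|\mathbf G|=2\pi$. Since $\mu_s=\lambda+O(1/\lambda)$,

$$V_0=\frac{16\pi JS^2\lambda^2}{\sqrt{4\lambda^2+1}}\operatorname{arsinh}\frac1{2\lambda},\qquad V_1=2\pi^2JS^2\lambda^{1/2}e^{-2\pi\lambda}\big(1+O(1/\lambda)\big).\tag{21}$$

The expansion $V_0=4\pi JS^2\,[1-1/(6\lambda^2)+\dots]$ agrees with the known lattice correction to the classical energy [11]. By (19), $V_1>0$. No choice of $E$ therefore makes the kernel vanish throughout $R<2\lambda$.

### 3.2 Reduction to one Landau level

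Define

$$\mathcal N(\mathbf X)=e^{-\gamma\bar Z_1Z_2}\langle\psi(Z_1)|\psi(Z_2)\rangle,\qquad\mathcal M(\mathbf X)=e^{-\gamma\bar Z_1Z_2}\langle\psi(Z_1)|H|\psi(Z_2)\rangle .$$

Each bond operator is nonnegative. By the Cauchy–Schwarz inequality the sum over bonds in $\mathcal M$ converges locally uniformly, so both functions are entire. For $R<2\lambda$ they equal $e^{2SP}$ and $he^{2SP}$. Hence they are lattice periodic everywhere.

We need a bound valid at all distances. Put

$$d(z)=1-f^2=\frac{\lambda^2R^2}{(\lambda^2+|z-Z_1|^2)(\lambda^2+|z-Z_2|^2)}.$$

By (4), $|S_{12}|\le\exp(-S\sum_zd)$. Omitting the two sites of a bond from the product changes this bound by at most a factor $e^{2S}$. The matrix element on that bond is at most the geometric mean of its two diagonal values. Since $h\le CJ$ for real $\mathbf X$, summing over bonds gives $|H_{12}|\le CJ\exp(-S\sum_zd)$.

Next, $|\nabla\ln d|\le2/\lambda\le1$. Comparing $d$ at a site with its mean over the surrounding cell,

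$$\sum_zd\ \ge\ e^{-1/\sqrt2}\int d\;d^2z\ =\ e^{-1/\sqrt2}\int_0^1\frac{\pi\lambda^2R^2\,ds}{\lambda^2+s(1-s)R^2}\ \ge\ 3\lambda^2\ln\left(1+\frac{R^2}{2\lambda^2}\right).$$

The last step uses $s(1-s)\le\min(s,1-s)$ and $2\pi e^{-1/\sqrt2}>3$. As $P$ is uniformly bounded for real arguments, we obtain for all $R$

$$\big(|\mathcal N|+|\mathcal M|/J\big)\,e^{-\gamma R^2/2}\le C\left(1+\frac{R^2}{2\lambda^2}\right)^{-3S\lambda^2}.\tag{22}$$

We now use the boson representation of analytic generator coordinates [12]. One Landau level is the space of an oscillator $\hat c$ with number states $|l\rangle$. Its coherent vectors are

$$e(Z)=\sum_{l\ge0}\frac{(\sqrt\gamma Z)^l}{\sqrt{l!}}\,|l\rangle,\qquad\langle e(Z_1)|e(Z_2)\rangle=e^{\gamma\bar Z_1Z_2}.$$

With $G=G_x+iG_y$, the unitary operator $T_{\mathbf G}=\exp[i(\bar G\hat c+G\hat c^\dagger)/(2\sqrt\gamma)]$ is the magnetic translation by $iG/2\gamma$. Normal ordering gives

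$$\langle e(Z_1)|T_{\mathbf G}|e(Z_2)\rangle=e^{-|\mathbf G|^2/8\gamma}\,e^{i\mathbf G\cdot\mathbf X}\,e^{\gamma\bar Z_1Z_2}.$$

Let $q(\mathbf X)=\sum q_{\mathbf G}e^{i\mathbf G\cdot\mathbf X}$ be any entire periodic function with $|q|e^{-\gamma R^2/2}\le\Omega(R)$. Shift the contour in the Fourier integral for $q_{\mathbf G}$ to $\operatorname{Im}\mathbf X=-\mathbf G/4\gamma$. This gives $|q_{\mathbf G}|\,e^{|\mathbf G|^2/8\gamma}\le\Omega(|\mathbf G|/2\gamma)$. Hence

$$\hat q=\sum_{\mathbf G}q_{\mathbf G}\,e^{|\mathbf G|^2/8\gamma}\,T_{\mathbf G}\qquad\text{satisfies}\qquad\|\hat q\|\le\sum_{\mathbf G}\Omega(|\mathbf G|/2\gamma).\tag{23}$$

When this sum is finite, $\hat q$ has matrix elements $q(\mathbf X)e^{\gamma\bar Z_1Z_2}$ between coherent vectors.

Since $3S\lambda^2\ge6$, Eq. (22) shows that the series for $\hat{\mathcal N}$ and $\hat{\mathcal M}$ converge in norm. The assignment $e(Z)\mapsto\psi(Z)$ therefore extends to a bounded linear map $W$ from the Landau level into the spin Hilbert space, with

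$$W^\dagger W=\hat{\mathcal N},\qquad W^\dagger HW=\hat{\mathcal M}.\tag{24}$$

Here $H$ is understood as a quadratic form. It is a sum of bounded nonnegative forms and hence closed, so the second identity extends from finite combinations of the $e(Z)$ to all vectors.

Thus (1) is exactly the problem $\hat{\mathcal M}\xi=E\hat{\mathcal N}\xi$ in a single Landau level. Let $T_1,T_2$ correspond to $G=2\pi,2\pi i$. They are translations by $1/2S$ and obey

$$T_1T_2=e^{-i\pi/S}\,T_2T_1.$$

The unit translations $T_1^{2S}$ and $T_2^{2S}$ commute with every $T_{\mathbf G}$. For given eigenvalues $e^{ik_1},e^{ik_2}$ of these two operators, a Landau level with $2S$ flux quanta per cell contains $2S$ states [13]. *For every $\lambda\ge2$, the Hill–Wheeler equation therefore reduces without approximation to a $2S\times2S$ matrix problem at each $\mathbf k$.*

### 3.3 Band spectrum and orbital $l$-skyrmions

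Put $\varepsilon_1=\lambda^{1/2}e^{-2\pi\lambda}$ and $\varepsilon_2=\lambda^{1/2}e^{-2\sqrt2\pi\lambda}$. For $R\le\lambda$ we have $\lambda-R/2\ge1$, and so

$$\sum_{\mathbf G\ne0}\kappa(\lambda|\mathbf G|)e^{|\mathbf G|R/2}\le C\varepsilon_1e^{\pi R},\qquad\sum_{|\mathbf G|>2\pi}\kappa(\lambda|\mathbf G|)e^{|\mathbf G|R/2}\le C\varepsilon_2e^{\sqrt2\pi R}.$$

In particular $P$ is uniformly bounded there. Also $|V_{\mathbf G}|\le CJ\kappa(\lambda|\mathbf G|)$, because $\kappa$ decreases, and $\varepsilon_1^2\le\varepsilon_2$. Equations (19) and (20) then give, for $R\le\lambda$,

$$|\mathcal N-1|\le C\varepsilon_1e^{\pi R},\qquad\Big|\mathcal M-V_0\mathcal N-V_1\sum_{|\mathbf G|=2\pi}e^{i\mathbf G\cdot\mathbf X}\Big|\le CJ\varepsilon_2e^{2\pi R}.$$

Apply (23) to these two differences. In the terms with $R=|\mathbf G|/2\gamma\le\lambda$, the Gaussian $e^{-\gamma R^2/2}$ makes the sums converge uniformly in $\lambda$. By (22), the terms with $R>\lambda$ total $O(e^{-c\lambda^2})$ and $O(Je^{-c\lambda^2})$ respectively. Thus, in operator norm,

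$$\hat{\mathcal N}=1+O(\varepsilon_1),\qquad\hat{\mathcal M}-V_0\hat{\mathcal N}=V_1e^{\pi/4S}\,(T_1+T_1^\dagger+T_2+T_2^\dagger)+O(J\varepsilon_2).\tag{25}$$

For $\lambda$ above some $\lambda_0(S)$ the operator $\hat{\mathcal N}$ is invertible. Then $W\hat{\mathcal N}^{-1/2}$ maps the Landau level unitarily onto the closed span of all translated skyrmions. It turns the Hamiltonian projected on this span into $H_{\rm eff}=\hat{\mathcal N}^{-1/2}\hat{\mathcal M}\hat{\mathcal N}^{-1/2}$. Restoring $a$ in the amplitude, we arrive at our second result:

$$\boxed{\;\begin{aligned}H_{\rm eff}&=V_0+t\,(T_1+T_1^\dagger+T_2+T_2^\dagger)+O(J\varepsilon_2),\\ t&=V_1e^{\pi/4S}=2\pi^2JS^2e^{\pi/4S}\sqrt{\lambda/a}\;e^{-2\pi\lambda/a}\,\big(1+O(a/\lambda)\big).\end{aligned}\;}\tag{26}$$

There are exactly $2S$ bands, counted with multiplicity. For $S=1/2$ we have $T_j=e^{ik_j}$, and for $S=1$ the two translations anticommute. Up to $O(J\varepsilon_2)$ the bands are

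$$E=V_0+2t(\cos k_1+\cos k_2)\quad(S=\tfrac12),\qquad E=V_0\pm2t\sqrt{\cos^2\tfrac{k_1}2+\cos^2\tfrac{k_2}2}\quad(S=1).$$

**Lowest energy.** Let $\varrho_S$ be the norm of $T_1+T_1^\dagger+T_2+T_2^\dagger$, so that $\varrho_{1/2}=4$ and $\varrho_1=2\sqrt2$. A magnetic translation by half the cell diagonal reverses the sign of this operator. The infimum of the energy over all superpositions of translated skyrmions is therefore $V_0-\varrho_St+O(J\varepsilon_2)$.

By (19), the best single skyrmion has energy $V_0-4V_1+O(J\varepsilon_2)$. The optimal gain from superposition is

$$\Delta E=(\varrho_Se^{\pi/4S}-4)\,V_1+O(J\varepsilon_2).\tag{27}$$

The bracket is positive. Indeed, the sum of the four translations has mean value $4e^{-\pi/4S}$ in the state $|0\rangle$, and $|0\rangle$ is not an eigenvector because distinct coherent vectors are linearly independent. The bonding states at $R=2\lambda$ proposed in [4] give a gain of only order $Je^{-4\pi S\lambda^2/a^2}$.

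**Orbital modes.** Since $\psi(Z)=We(Z)$, for every orbit radius $R$ and every $l\ge0$,

$$\int_0^{2\pi}e^{-il\Theta}\,\psi(Re^{i\Theta})\,d\Theta=\frac{2\pi(\sqrt\gamma R)^l}{\sqrt{l!}}\;W|l\rangle .\tag{28}$$

The integral vanishes for $l<0$. These are the $l$-skyrmions of [4], up to phase and orientation conventions and a factor $e^{SP}=1+O(\varepsilon_1)$ in the weight. With this factor included, small and large $l$-skyrmions are exactly the same state.

The vectors $W|l\rangle$ form a basis of the whole variational space. That space therefore has no radial quantum number and no higher Landau level.

For $|\mathbf G|=2\pi$ we have $\langle l|T_{\mathbf G}|l\rangle=e^{-\pi/4S}\,\mathrm L_l(\pi/2S)$, where $\mathrm L_l$ is the Laguerre polynomial. By (25), the mean energy of an $l$-skyrmion centred on a site is

$$E_l=V_0+4V_1\,\mathrm L_l(\pi/2S)+O(J\varepsilon_2),\tag{29}$$

uniformly in $l$.

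## 4. Conclusions

The continuum limit of the hopping integral between two stiff skyrmions of arbitrary charges is fixed by their antipodal points. Each point contributes a lattice-dependent term to the ratio (12) and a theta factor to the overlap (13). For unit charge, the anisotropic law (16) replaces the step function (3).

For a large unit skyrmion on the square lattice, the Hill–Wheeler problem has the solution (26). The motion is governed by hops of length $a/2S$, which the continuum calculation does not see. Hops longer than the skyrmion radius affect the spectrum only at order $e^{-c\lambda^2/a^2}$.

These results have two limits. Equation (12) does not cover the thresholds at which antipodal points are born; Section 3 is unaffected, because it needs only the bound (22) there. Also, (26) describes the Hamiltonian projected on stiff skyrmion states, as in [4], so it does not include magnon dressing or the collapse of the skyrmion.
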